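# A short proof of the pointwise Green's function bounds for relaxation shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mascia and Zumbrun showed that the Green's function of a spectrally stable Lax or overcompressive relaxation shock is a sum of explicit hyperbolic, excited and scattering terms and a faster decaying residual. We give a short, self-contained proof under the same hypotheses, including multiple characteristics and the derivative bounds. High frequencies are handled by Duhamel's series and one commutator identity. The low-frequency cancellations follow from conservation of mass, and all Gaussian bounds come from one parabolic contour. The residual bounds printed in the original paper require two corrections, which we show by example to be necessary.

## Section 1. Introduction

We consider hyperbolic relaxation systems
$$u_t+f(u,v)_x=0,\qquad v_t+g(u,v)_x=q(u,v),\qquad u\in\mathbb R^n,\ v\in\mathbb R^r. \tag{1.1}$$
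The source vanishes on an equilibrium manifold $v=v^*(u)$, along which $\operatorname{Re}\sigma(q_v)<0$. Let $f^*,g^*$ be the restrictions of $f,g$ to this manifold, and let $B^*=-f_vq_v^{-1}(g^*_u-v^*_uf^*_u)$ be the Chapman–Enskog viscosity.

Let $\bar U(x)$ be a smooth profile joining equilibria $U_\pm=(u_\pm,v_\pm)$, in the frame in which it is stationary. The linearized equations are
$$U_t=LU:=-(AU)_x+QU,\qquad A=\binom{df}{dg}(\bar U),\quad Q=\binom{0}{dq}(\bar U). \tag{1.2}$$
Their Green's function $G(x,t;y)$ is the solution with data $\delta(x-y)I$. Our hypotheses are those of [MZ.1].

**(H0)** $f,g,q\in C^3$; or else $f,g$ are linear and $q\in C^2$.

**(H1)** The eigenvalues $a_1<\dots<a_J$ of $A$ are real, nonzero, semisimple and of constant multiplicity, end states included.

**(H2)** The eigenvalues of $df^*(u_\pm)$ are real, distinct and nonzero.

**(H3)** $\operatorname{Re}\sigma(i\xi A_\pm+Q_\pm)\le-\theta\xi^2/(1+\xi^2)$ for $\xi\in\mathbb R$.

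**(H4)** The profiles joining $U_-$ to $U_+$ form a smooth manifold $\{\bar U^\delta\}$ of dimension $\ell$.

We use (H4) only through the tangent vectors $W_\nu=\partial_{\delta_\nu}\bar U^\delta$, which are $\ell$ independent solutions of $LW=0$ vanishing at $\pm\infty$. Throughout, $\theta,c>0$ are small constants and $C,M$ are large ones; they may change from line to line.

The Green's function at a constant state was described by Zeng [Ze]. The principal result of Mascia and Zumbrun [MZ.1] is the corresponding description at a shock profile, obtained by the pointwise semigroup method of Zumbrun and Howard [ZH]. At high frequency their proof uses repeated diagonalization, a tracking lemma, expansions of the reduced flows, and principal value integrals. At low frequency it uses dual bases, cancellation in Cramer's rule, and a transversality argument, followed by saddle point estimates partly quoted from [ZH]. The conjugation lemma of Métivier and Zumbrun [MéZ] streamlines the underlying ODE theory, and we use it too. We know of no proof that dispenses with the other steps.

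We replace those steps by three arguments.

1. We expand $G$ around damped transport along characteristics. One commutator identity gives a factor $\lambda^{-1}$ for every two terms of the series. After six terms, Laplace inversion converges absolutely.
2. We apply conservation of mass to the resolvent kernel, with $y$ fixed. This determines the scattering coefficients and also yields the cancellations in $y$.
3. We use one explicit parabolic contour, valid for every travel time.

These arguments have precedents. Liu and Yu [LY] extract singular waves by Picard iteration for the Boltzmann equation at a constant state. Smoothing by transversal characteristics is classical on bounded intervals [NRL, Km]. Our commutator matrix is the first corrector in the diagonalization of [MZ.1], and it also appears in [FR, B]. Conservation of mass is used in [MZ.1, Co] to identify scattering coefficients once the other estimates are complete. The vertex of our contour is chosen in the spirit of [ZH]. Apart from textbook facts, everything needed for the theorem is proved below.

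**1.1. Structure of profiles.** Let $\mathcal S_\pm$ be disjoint sets indexing the $n$ modes of $df^*(u_\pm)$. Mode $k$ has speed $a_k^*$, right eigenvector $r_k^*$ and dual row eigenvector $l_k^*$. At the relevant end state, set
$$\beta_k^*=l_k^*B^*r_k^*,\qquad R_k^*=\binom{r_k^*}{v^*_ur_k^*},\qquad L_k^*=(l_k^*,0).$$
The *outgoing* modes and the modes *incoming from the left* are
$$\mathrm{Out}=\{j\in\mathcal S_-:a_j^*<0\}\cup\{j\in\mathcal S_+:a_j^*>0\},\qquad \mathrm{In}=\{k\in\mathcal S_-:a_k^*>0\}.$$
As in [MZ.1], the shock is assumed to be of pure Lax or overcompressive type, that is,
$$\ell=n-\#\mathrm{Out}\ge1. \tag{1.3}$$
In particular, $\mathrm{In}$ is nonempty.

In the variable $Z=AU$, the eigenvalue equation is $Z'=\mathbb A(x,\lambda)Z$, where $\mathbb A=(Q-\lambda)A^{-1}$. The following standard facts are proved in Appendix A1.

**Lemma 1.1.** *Assume (H0)–(H3).*

*(i) For $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, the limits $\mathbb A_\pm(\lambda)$ are hyperbolic, with stable subspaces of equal dimension.*

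*(ii) Near $\lambda=0$, $\mathbb A_\pm$ has $r$ "fast" eigenvalues bounded away from $i\mathbb R$, and $n$ analytic "slow" eigenvalues*
$$\mu_k=-\lambda/a_k^*+\beta_k^*\lambda^2/a_k^{*3}+O(\lambda^3),\qquad \beta_k^*>0,\quad k\in\mathcal S_\pm.$$
*The slow eigenprojections are $A_\pm V_k\tilde V_k$, with analytic factors satisfying $V_k(0)=R_k^*$ and $\tilde V_k(0)=L_k^*/a_k^*$.*

*(iii) $A\in C_b^2$ and $Q\in C_b^1$. Moreover $A-A_\pm$, $A'$ and $Q-Q_\pm$ decay exponentially at $\pm\infty$.*

*(iv) There are dual blocks $r_i,l_i\in C_b^2$ of right and left eigenvectors of $A$ with $l_ir_i'=0$. Put $d_i=-l_iQr_i$, and define $z_i(y,t)$, $\zeta_i(y,t)$ by*
$$\dot z_i=a_i(z_i),\quad z_i(y,0)=y,\qquad \dot\zeta_i=-d_i(z_i)\zeta_i,\quad \zeta_i(y,0)=I.$$
*Then $|\zeta_i(y,t)|\le Ce^{-\theta t}$.*

**1.2. Spectral stability.** The Evans function $D(\lambda)$ is the Wronskian at $x=0$ of analytic bases of the solutions of $Z'=\mathbb AZ$ that decay at $+\infty$ and at $-\infty$. It continues analytically to $\lambda=0$ (Section 3), and is defined locally up to a nonvanishing factor. The stability condition is:

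**($\mathcal D$)** $D$ vanishes to order exactly $\ell$ at $0$ and has no other zero in $\operatorname{Re}\lambda\ge0$.

**1.3. Pointwise Green's function bounds.** Put
$$\gamma(s,\sigma)=(4\pi\sigma)^{-1/2}e^{-s^2/4\sigma},\qquad \operatorname{errfn}(z)=\pi^{-1/2}\int_{-\infty}^ze^{-s^2}ds,\qquad m_\nu=\int(I_n,0)W_\nu\,dx.$$
For $j\in\mathrm{Out}$, $k\in\mathrm{In}$ and $y<0$, the scattered paths and their diffusion rates are
$$z_{jk}=a_j^*\Big(t-\frac{|y|}{a_k^*}\Big),\qquad \bar\beta_{jk}\,t=\beta_j^*\Big(\frac{x}{a_j^*}\Big)^{+}+\beta_k^*\Big(\frac{a_j^*}{a_k^*}\Big)^2\frac{|y|}{a_k^*}.$$
Let $\omega^\pm=e^{\pm x}/(e^x+e^{-x})$. Set $\omega_{jk}=\omega^\pm$ for $j\in\mathcal S_\pm$. For $k\in\mathcal S_-$, set $\omega_k=\omega^-$ if $k\in\mathrm{In}$ and $\omega_k=1$ otherwise. The residual is measured by
$$\mathcal G=1_{x<0}\sum_{k\in\mathcal S_-}e^{-(x-y-a_k^*t)^2/Mt}+\sum_{j\in\mathrm{Out},\,k\in\mathrm{In}}1_{x/a_j^*>0}\,e^{-(x-z_{jk})^2/Mt},$$
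$$\mathcal G_0=e^{-\theta|x|}\sum_{k\in\mathrm{In}}e^{-(x-y-a_k^*t)^2/Mt},\qquad \mathcal E=e^{-\theta(t+|x-y|)},\qquad \mathcal H=e^{-\theta t}\sum_i\delta(x-z_i(y,t)).$$

**Theorem 1.2.** *Assume (H0)–(H4), (1.3) and ($\mathcal D$).*

*(i) The vectors $r_j^*$, $j\in\mathrm{Out}$, and $m_1,\dots,m_\ell$ form a basis of $\mathbb R^n$. Thus, for each $k\in\mathcal S_-\cup\mathcal S_+$, the relation*
$$\sum_{j\in\mathrm{Out}}c_{jk}r_j^*+\sum_\nu c^0_{\nu k}m_\nu=r_k^* \tag{1.4}$$
*determines the scattering coefficients uniquely. The sum of $c^0_{\nu k}L_k^*$ over the incoming modes of either side is the same row $\pi_\nu$. The residue at $\lambda=0$ of the continued kernel of $(\lambda-L)^{-1}$ is $\sum_\nu W_\nu(x)\pi_\nu$.*

*(ii) $G$ vanishes outside $z_1(y,t)\le x\le z_J(y,t)$.*

*(iii) For $y<0$, $G=H+E+S+R$, where*
$$H=\sum_ir_i(x)\,\zeta_i(y,t)\,\delta(x-z_i(y,t))\,l_i(y),$$
$$E=\sum_{k\in\mathrm{In}}E_k(x)\left(\operatorname{errfn}\frac{y+a_k^*t}{\sqrt{4\beta_k^*t}}-\operatorname{errfn}\frac{y-a_k^*t}{\sqrt{4\beta_k^*t}}\right),\qquad E_k:=\sum_\nu c^0_{\nu k}W_\nu L_k^*,$$
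$$S=1_{t\ge1}\Big(\sum_{k\in\mathcal S_-}\omega_kR_k^*L_k^*\,\gamma(x-y-a_k^*t,\beta_k^*t)+\sum_{j\in\mathrm{Out},\,k\in\mathrm{In}}\omega_{jk}c_{jk}R_j^*L_k^*\,\gamma(x-z_{jk},\bar\beta_{jk}t)\Big),$$
*and, almost everywhere or in the sense of measures,*
$$\begin{aligned}
|R|&\lesssim\mathcal E+(1+t)^{-1}\mathcal G+(1+t)^{-1/2}\mathcal G_0,\\
|R_x|&\lesssim\mathcal H+\mathcal E+(1+t)^{-3/2}\mathcal G+(1+t)^{-1/2}\mathcal G_0,\\
|R_y|&\lesssim\mathcal H+\mathcal E+(1+t)^{-3/2}\mathcal G+(1+t)^{-1}\big(\mathcal G_0+e^{-\theta|y|}\mathcal G\big).
\end{aligned}\tag{1.5}$$
*The symmetric statement holds for $y>0$.*

**Remark 1.3.** This is Theorems 1.10–1.11 of [MZ.1], with the rates of its Proposition 6.1; we cite the revised arXiv version. We have repaired two evident misprints: the weight $\omega^+$ on incoming waves, and the constant in errfn. We read the delta function in $H$ as a unit mass in $x$, and impose $l_ir_i'=0$ also for simple characteristics.

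The bounds (1.5) depart from the printed ones in two places.

(a) In [MZ.1] the scattered Gaussians carry the cutoff $1_{|y|\le a_k^*t}$. For reflected waves it may be inserted freely, since $|x-z_{jk}|\ge c|x-y-a_k^*t|$ when $x<0$ and $|y|>a_k^*t$. For transmitted waves it must be omitted.

(b) The term $(1+t)^{-1}e^{-\theta|y|}\mathcal G$ is missing from the printed bound on $R_y$.

Appendix A3 shows that the printed bounds are false in both respects. The added terms are no larger than the Gaussian bounds for $S$ and its corresponding derivatives, so the resulting $L^p$ estimates are unaffected.

**Plan of the paper.** Section 2 constructs $G$, and Section 3 the resolvent kernel. Sections 4 and 5 treat high and low frequencies. Section 6 completes the proof and deduces linearized stability. By the reflection $x\mapsto-x$, it suffices to state the kernel formulae for $y<0$.

## Section 2. Expansion along characteristics

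Let $\mathsf r=(r_1,\dots,r_J)$, $\mathsf l=\mathsf r^{-1}$, $\mathsf a=\operatorname{diag}(a_iI)$ and $\mathsf d=\operatorname{diag}(d_i)$. In the variable $Y=\mathsf lAU$, equation (1.2) becomes
$$Y_x+\mathsf a^{-1}(Y_t+\mathsf dY)=BY. \tag{2.1}$$
Here $B\in C_b^1$ is the off-diagonal part of $\mathsf lQ\mathsf r\mathsf a^{-1}-\mathsf l\mathsf r'$. With travel times $t_i(x,y)=\int_y^xds/a_i(s)$, the causal fundamental solution of the left side of (2.1) is
$$\mathsf H=1_{t>0}\operatorname{diag}\big(\operatorname{sgn}(a_i)\,\zeta_i(y,t)\,\delta(t-t_i(x,y))\big).$$
Let $\mathsf G$ be the causal fundamental solution of (2.1). The map $K\mapsto\mathsf r(x)\mathsf a(x)^{-1}K\,\mathsf l(y)$ sends $\mathsf G$ to $G$. It sends $\mathsf H$ to $H$, because $\delta(t-t_i)=|a_i(x)|\delta(x-z_i)$.

We compose kernels by
$$K*K'(x,t;y)=\iint K(x,t-s;z)K'(z,s;y)\,ds\,dz,$$
and use two classes of kernels, with $\theta>0$ depending on the kernel:

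- $\mathfrak B$ consists of the functions that are $O(e^{-\theta t})$ and supported in $t\ge0$, $z_1(y,t)\le x\le z_J(y,t)$.
- $\mathfrak D$ consists of the sums $\sum_i1_{t_i>0}\,b_i(x,y)\,\delta(t-t_i(x,y))$ with $b_i=O(e^{-\theta t_i})$.

Put $\mathfrak A=\mathfrak D+\mathfrak B$. By Lemma 1.1(iv), $\mathsf H\in\mathfrak D$.

**Lemma 2.1.** *$\mathfrak A$ is closed under $*$, and $\mathfrak B$ is a two-sided ideal in it. Moreover $\mathsf H*B\mathsf H\in\mathfrak B$.*

**Proof.** The support condition is preserved, by monotonicity of the flows $z_i$. If one factor is in $\mathfrak B$, we integrate $O(e^{-\theta t})$ over a set of size polynomial in $t$, and the result is in $\mathfrak B$.

The product of two terms of $\mathfrak D$ is
$$\int b_i(x,z)\,b_j'(z,y)\,\delta\big(t-t_i(x,z)-t_j(z,y)\big)\,dz,$$
taken over the set where both travel times are positive. If $i=j$, these times add up to $t_i(x,y)$ and $z$ lies between $y$ and $x$, so the product is in $\mathfrak D$. If $i\ne j$, the argument of $\delta$ has $z$-derivative $1/a_i(z)-1/a_j(z)$, which is bounded away from zero. The product is then in $\mathfrak B$. Since $B$ has zero diagonal blocks, only the second case occurs in $\mathsf H*B\mathsf H$. ∎

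Set $K_0=\mathsf H$ and $K_{m+1}=\mathsf H*BK_m$, so that $K_m\in\mathfrak B$ for $m\ge1$. For such $m$,
$$\sup_{x,y}|K_{m+1}(t)|\le C\int_0^t\sup_{x,y}|K_m(s)|\,ds,$$
whence $|K_m|\le C^mt^{m-1}/(m-1)!$. Thus Duhamel's series converges:
$$\mathsf G=\sum_{m\ge0}K_m=\mathsf H+\mathsf H*B\mathsf G=\mathsf H+\mathsf G*B\mathsf H,\qquad |\mathsf G-\mathsf H|\le Ce^{Ct}. \tag{2.2}$$
This proves Theorem 1.2(ii).

A hat will denote Laplace transform in $t$, and we regard transformed kernels as operators on $L^2$. For $K\in\mathfrak A$ there is $\theta>0$ such that $\hat K$ is analytic and
$$|\hat K(\lambda;x,y)|\le Ce^{-\theta|x-y|}\qquad\text{for }\operatorname{Re}\lambda\ge-\theta. \tag{2.3}$$
In this half-plane, $\hat{\mathsf H}$ is the inverse of $\mathsf D_\lambda=\partial_x+\mathsf a^{-1}(\lambda+\mathsf d):H^1\to L^2$. Also $\mathsf D_\lambda-B=\mathsf l(\lambda-L)\mathsf r\mathsf a^{-1}$. For large $\operatorname{Re}\lambda$ we have $\hat{\mathsf G}=(\mathsf D_\lambda-B)^{-1}$, and we keep this notation on the whole resolvent set.

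## Section 3. Construction of the resolvent kernel

The following is the conjugation lemma of [MéZ], a form of the gap lemma of [GZ, KS]. Its proof is recalled in Appendix A2.

**Lemma 3.1.** *Near each $\lambda_0$ there are invertible matrices $P_\pm(x,\lambda)$, defined for $\pm x\ge0$ and analytic in $\lambda$, such that $P_\pm e^{\mathbb A_\pm x}$ solves $Z'=\mathbb AZ$ and $|P_\pm-I|+|P_\pm'|\le Ce^{-\theta|x|}$.*

Let $\operatorname{Re}\lambda_0\ge0$, and let $\Pi^s_\pm,\Pi^u_\pm$ be the stable and unstable projections of $\mathbb A_\pm$. If $\lambda_0=0$, we continue them analytically from $\lambda>0$ by Lemma 1.1(ii); a slow mode then counts as stable when $a_k^*>0$.

Apply $P_+e^{\mathbb A_+x}$ to an analytic basis of $\operatorname{Range}\Pi_+^s$, and $P_-e^{\mathbb A_-x}$ to one of $\operatorname{Range}\Pi_-^u$. Call the resulting matrices $\Phi_\pm$, and put
$$\Phi=(1_{x>0}\Phi_+,\ 1_{x<0}\Phi_-),\qquad \Psi(\lambda)=(\Phi_+,-\Phi_-)|_{x=0}.$$
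The matrix $\Psi$ is the jump of $\Phi$ at $x=0$. It is square by Lemma 1.1(i), and $D=\det\Psi$. For $x\le0$ and $y<0$, put
$$F(x,y)=P_-(x)\,e^{\mathbb A_-(x-y)}\big(1_{x>y}\Pi_-^s-1_{x<y}\Pi_-^u\big)P_-(y)^{-1}.$$
Where $D\neq0$, define $G_\lambda$ by
$$A(x)G_\lambda(x,y)=1_{x<0}F(x,y)+\Phi(x)\Psi^{-1}F(0,y), \tag{3.1}$$
and symmetrically for $y>0$. The right side solves $Z'=\mathbb AZ$ for $x\ne0,y$. It is continuous at $x=0$ and jumps by $I$ at $x=y$. Hence $(\lambda-L)G_\lambda=\delta(x-y)I$.

Near any $\lambda_0\neq0$ with $\operatorname{Re}\lambda_0\ge0$, hyperbolicity and ($\mathcal D$) give
$$|G_\lambda|+|\partial_xG_\lambda|+|\partial_yG_\lambda|\le Ce^{-\theta|x-y|},\qquad x\ne y. \tag{3.2}$$
So $G_\lambda$ is a bounded right inverse of $\lambda-L$. An $L^2$ null vector of $\lambda-L$ would give a null vector of $\Psi$. Therefore such $\lambda$ lie in the resolvent set, and $G_\lambda$ is the kernel of $(\lambda-L)^{-1}$. Near $\lambda=0$, formula (3.1) is its meromorphic continuation.

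## Section 4. High frequency bounds

**Lemma 4.1.** *For each $m\ge1$, $\partial_tK_m\in\mathfrak A$. For some $\theta>0$ and all $\operatorname{Re}\lambda\ge-\theta$,*
$$|\hat K_1|\le C(1+|\lambda|)^{-1}e^{-\theta|x-y|}. \tag{4.1}$$

**Proof.** Define $\Theta\in C_b^1$ by $\Theta_{ii}=0$ and $\Theta_{ij}=B_{ij}/(a_i^{-1}-a_j^{-1})$ for $i\neq j$. Then
$$[\mathsf D_\lambda,\Theta]=\lambda B+B_1,\qquad B_1:=\Theta'+[\mathsf a^{-1}\mathsf d,\Theta]\in L^\infty.$$
Multiplying on both sides by $\hat{\mathsf H}=\mathsf D_\lambda^{-1}$ gives
$$\lambda\hat K_1=\Theta\hat{\mathsf H}-\hat{\mathsf H}\Theta-\hat{\mathsf H}B_1\hat{\mathsf H}.$$
By Lemma 2.1 the right side is the transform of an element of $\mathfrak A$. Thus $\partial_tK_1\in\mathfrak A$, and (4.1) follows from (2.3). For $m\ge2$ we have $\partial_tK_m=\partial_tK_1*BK_{m-2}\in\mathfrak A$. ∎

Given $\rho,\eta>0$, let $\Gamma$ be the polygonal path through $-\eta-i\rho$, $\eta-i\rho$, $\eta+i\rho$, $-\eta+i\rho$. Let $\Gamma_\infty$ be the two upward oriented rays $\operatorname{Re}\lambda=-\eta$, $|\operatorname{Im}\lambda|\ge\rho$. Write
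$$I[h]=\frac1{2\pi i}\int_\Gamma e^{\lambda t}h(\lambda)\,d\lambda.$$
We call a kernel *negligible* if it is $O(\mathcal E)$ and its first $x$- and $y$-derivatives are $O(\mathcal H+\mathcal E)$ off the lines $x=0$ and $x=y$.

**Proposition 4.2.** *For each $\rho>0$ and all sufficiently small $\eta>0$, the kernel $G-H-I[G_\lambda]$ is negligible. The singular parts of $\partial_x(G-H)$ and $\partial_y(G-H)$ lie on the curves $x=z_i(y,t)$.*

**Proof.** By (4.1), $(\hat{\mathsf H}B)^2=\hat K_1B$ has operator norm $O(|\lambda|^{-1})$. So $I-\hat{\mathsf H}B$ has a uniformly bounded inverse for large $|\lambda|$ in $\operatorname{Re}\lambda\ge-\theta$. Section 3 and compactness cover the remaining frequencies. Thus, for small $\eta$, the operator $\hat{\mathsf G}$ is analytic and uniformly bounded on and to the right of $\Gamma\cup\Gamma_\infty$, and (3.2) holds on $\Gamma$.

Iterating the two resolvent identities corresponding to (2.2), we obtain
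$$\hat{\mathsf G}=\sum_{m=0}^5\hat K_m+\hat{\mathsf T},\qquad \hat{\mathsf T}=\hat K_1B\,\hat K_1B\,\hat{\mathsf G}\,B\hat K_1 .$$
Apply Cauchy–Schwarz to the two outer kernels, and use operator norms for the inner factors. By (4.1),
$$|\hat{\mathsf T}(\lambda;x,y)|\le C(1+|\lambda|)^{-3}.$$
For large $\operatorname{Re}\lambda$, $\hat{\mathsf T}$ is the transform of $\sum_{m\ge6}K_m$. Its inversion integral converges absolutely, even after one $t$-derivative, and may be moved to $\Gamma\cup\Gamma_\infty$. Consequently
$$\mathsf F:=\mathsf G-\mathsf H-I[\hat{\mathsf G}]=\sum_{m=1}^5K_m-\sum_{m=0}^5I[\hat K_m]+\frac1{2\pi i}\int_{\Gamma_\infty}e^{\lambda t}\hat{\mathsf T}\,d\lambda.$$
In $I[\hat K_m]$ we may replace $\Gamma$ by the vertical segment joining its endpoints. With Lemma 4.1, this gives
$$\mathsf F=O(e^{-\theta t}),\qquad \partial_t\mathsf F\in\mathfrak D+O(e^{-\theta t}).$$

Spatial derivatives now follow from the equations. By (2.2), $K=\mathsf G-\mathsf H$ satisfies
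$$K_x+\mathsf a^{-1}(K_t+\mathsf dK)=B(\mathsf H+K),\qquad -K_y+(K_t+K\mathsf d)\mathsf a^{-1}=(\mathsf H+K)B, \tag{4.2}$$
with coefficients evaluated at $x$ and at $y$, respectively. This proves the assertion about singular parts. Off $x=y$, the function $I[\hat{\mathsf G}]$ satisfies (4.2) with $\mathsf H$ deleted. So $\mathsf F$ satisfies (4.2) there, and $\mathsf F_x,\mathsf F_y\in\mathfrak D+O(e^{-\theta t})$.

These are the required bounds in any cone $|x-y|\le\Lambda t$. Outside the cone, for large $\Lambda$, we have $G=H=0$. There (3.2) bounds $I[G_\lambda]$ and its derivatives by $Ce^{\eta t-\theta|x-y|}$, which is $O(\mathcal E)$. ∎

## Section 5. Low frequency bounds

Let $|\lambda|\le2\rho$, with $\rho$ small. We write $\mathcal O_x$, $\mathcal O_y$, $\mathcal O_{xy}$ for functions that are analytic in $\lambda$ and depend on $x$ only, on $y$ only, or on both. We require that, off $x=0$ and $x=y$, they and their first spatial derivatives are respectively
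$$O(e^{-\theta|x|}),\qquad O(e^{-\theta|y|}),\qquad O(e^{-\theta|x-y|}).$$
We use three rules, each finitely many times.

- A product $\mathcal O_x\mathcal O_y$ is $\mathcal O_{xy}$.
- Since $|\mu_k|\le C\rho$, multiplication by $e^{\pm\mu_kx}$ preserves $\mathcal O_x$, and likewise in $y$.
- A term $\mathcal O_x$ that vanishes at $\lambda=0$ is $\lambda\mathcal O_x$, by the maximum principle, and likewise in $y$.

A *wave* $p$ is either direct, $p=k\in\mathcal S_-$, or scattered, $p=(j,k)\in\mathrm{Out}\times\mathrm{In}$. We attach to it the following data.

| | direct | scattered |
|---|---|---|
| region $\Omega_p$ | $x<0,\ (x-y)/a_k^*>0$ | $x/a_j^*>0$ |
| phase $\phi_p$ | $\mu_k(x-y)$ | $\mu_jx-\mu_ky$ |
| travel time $\tau_p$ | $(x-y)/a_k^*$ | $x/a_j^*-y/a_k^*$ |
| width $\sigma_p$ | $\beta_k^*t/a_k^{*2}$ | $\bar\beta_{jk}t/a_j^{*2}$ |
| amplitude $C_p$ | $R_k^*L_k^*/\lvert a_k^*\rvert$ | $c_{jk}R_j^*L_k^*/\lvert a_j^*\rvert$ |

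**Proposition 5.1.** *Theorem 1.2(i) holds. Moreover, for $y<0$,*
$$G_\lambda=\sum_p1_{\Omega_p}e^{\phi_p}(C_p+\lambda h_p)+\sum_{k\in\mathrm{In}}e^{-\mu_ky}\big(\lambda^{-1}E_k(x)+\mathcal O_x\big)+\mathcal O_{xy}, \tag{5.1}$$
*where each $h_p$ is the sum of an analytic function of $\lambda$ alone and a term $\mathcal O_y$.*

**Proof.** *Step 1: the pole.* Put $\chi_j=1_{x/a_j^*>0}$. Lemmas 1.1(ii) and 3.1 give
$$A^{-1}\Phi=\sum_{j\in\mathrm{Out}}\chi_je^{\mu_jx}V_jb_j+\mathcal O_x,$$
with analytic rows $b_j(\lambda)$.

Each $P_\pm^{-1}AW_\nu$ is a decaying solution of the limiting equation at $\lambda=0$, so it consists of fast modes. Hence $W_\nu=\mathcal O_x$ and $AW_\nu=\Phi(x,0)e_\nu$, for independent vectors $e_\nu$ with $\Psi(0)e_\nu=0$ and $b_j(0)e_\nu=0$.

Complete the $e_\nu$ to an invertible matrix $\mathsf e$. Then $\Psi\mathsf e=\tilde\Psi\operatorname{diag}(\lambda I_\ell,I)$ with $\tilde\Psi$ analytic, and $\det\tilde\Psi(0)\ne0$ by ($\mathcal D$). Thus $\Psi^{-1}$ has a simple pole, whose residue has range spanned by the $e_\nu$. It follows that
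$$A^{-1}\Phi\Psi^{-1}=\lambda^{-1}\sum_\nu W_\nu\tilde b^0_\nu+\sum_{j\in\mathrm{Out}}\chi_je^{\mu_jx}V_j\tilde b_j+\mathcal O_x, \tag{5.2}$$
with analytic rows $\tilde b^0_\nu,\tilde b_j$.

*Step 2: separation of variables.* Since $P_-(y)^{-1}=I+\mathcal O_y$, we have
$$F(0,y)=\sum_{k\in\mathrm{In}}e^{-\mu_ky}P_-(0)A_-V_k\tilde V_k+\mathcal O_y. \tag{5.3}$$
In $1_{x<0}A^{-1}F$, the fast modes contribute $\mathcal O_{xy}$. Slow mode $k$ contributes
$$\operatorname{sgn}(a_k^*)\,1_{\Omega_k}e^{\mu_k(x-y)}(V_k+\mathcal O_x)(\tilde V_k+\mathcal O_y).$$

If $k$ is incoming, then $|x-y|\le|y|$ on $\Omega_k$, so the terms containing $\mathcal O_y$ are $\mathcal O_{xy}$. In the remaining term containing $\mathcal O_x$, we may replace $1_{\Omega_k}$ by $1_{x<0}$. The error is $\mathcal O_{xy}$, because $|x-y|\le|x|$ for $x<y<0$.

If $k$ is outgoing, the same argument applies with $x$ and $y$ exchanged. It leaves a term $\chi_ke^{\mu_kx}V_k\mathcal O_y$.

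Inserting these expressions, (5.2) and (5.3) into (3.1), we find
$$\begin{aligned}
G_\lambda={}&\sum_{k\in\mathcal S_-}\operatorname{sgn}(a_k^*)1_{\Omega_k}e^{\mu_k(x-y)}V_k\tilde V_k+\sum_{j\in\mathrm{Out}}\chi_je^{\mu_jx}V_j\kappa_j\\
&+\lambda^{-1}\sum_\nu W_\nu\kappa^0_\nu+\sum_{k\in\mathrm{In}}e^{-\mu_ky}\mathcal O_x+\mathcal O_{xy}.
\end{aligned}\tag{5.4}$$
Each row $\kappa_j(y,\lambda)$ or $\kappa_\nu^0(y,\lambda)$ has the form
$$\sum_{k\in\mathrm{In}}e^{-\mu_ky}s_k(\lambda)\tilde V_k+\mathcal O_y, \tag{5.5}$$
with analytic scalars $s_k$ depending on the row.

*Step 3: conservation of mass.* Since $(I_n,0)Q=0$, integration of the resolvent equation gives, for $\lambda>0$,
$$\lambda\int(I_n,0)G_\lambda(x,y)\,dx=(I_n,0).$$
Fix $y$, insert (5.4), and let $\lambda\downarrow0$. For an outgoing mode, $\lambda/|\mu_j|\to|a_j^*|$. The incoming direct waves and the last two terms of (5.4) have bounded integrals, so they drop out. Hence
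$$\sum_{k\in\mathcal S_-\setminus\mathrm{In}}r_k^*L_k^*+\sum_{j\in\mathrm{Out}}|a_j^*|r_j^*\kappa_j(y,0)+\sum_\nu m_\nu\kappa_\nu^0(y,0)=(I_n,0)=\sum_{k\in\mathcal S_-}r_k^*L_k^*. \tag{5.6}$$
The right side has rank $n$, so the outgoing $r_j^*$ and the $m_\nu$ span $\mathbb R^n$. By (1.3) there are $n$ of them, and they form a basis. Comparing (5.6) with (1.4), we get
$$|a_j^*|\kappa_j(y,0)=\sum_{k\in\mathrm{In}}c_{jk}L_k^*,\qquad \kappa_\nu^0(y,0)=\sum_{k\in\mathrm{In}}c^0_{\nu k}L_k^*. \tag{5.7}$$

These rows do not depend on $y$. At $\lambda=0$, the term $\mathcal O_y$ in (5.5) is therefore constant and decaying, hence zero. So that term is $\lambda\mathcal O_y$. Since the $L_k^*$ are independent, (5.7) also determines each $s_k(0)$.

This turns (5.4) into (5.1). The terms $\lambda^{-1}W_\nu\cdot\lambda\mathcal O_y$ are $\mathcal O_{xy}$. The terms $\chi_je^{\mu_jx}V_j\lambda\mathcal O_y$ are placed in $h_{(j,k)}$, for any fixed $k\in\mathrm{In}$.

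Finally, let $p_\nu$ be the row dual to $m_\nu$ in our basis. Then $c^0_{\nu k}=p_\nu r_k^*$, which vanishes for outgoing $k$. So on either side, the sum of $c^0_{\nu k}L_k^*$ over the incoming modes equals $(p_\nu,0)=:\pi_\nu$. The residue is read off from (5.4) and (5.7). ∎

## Section 6. Pointwise Green's function bounds

**6.1. The contour estimate.** Write $\gamma^{(m)}=\partial_s^m\gamma$ and $\gamma^{(-1)}(s,\sigma)=\operatorname{errfn}(s/\sqrt{4\sigma})$. Then $\partial_\sigma\gamma=\gamma''$, and
$$|\gamma^{(m)}(s,\sigma)|\le C(\sigma+s^2)^{-(m+1)/2}e^{-s^2/8\sigma},\qquad m=0,1,2. \tag{6.1}$$
Put
$$\mathcal N(\tau)=\exp\Big(-\frac{(t-\tau)^2}{M(t+|\tau|)}\Big).$$

**Lemma 6.1.** *Fix $C_0$. Take $\rho$ small, and then $\eta/\rho^2$ small. Let $t\ge1$ and $\tau>0$. Let $\phi,h$ be analytic for $|\lambda|\le2\rho$, with*
$$|\phi+\tau\lambda-\sigma\lambda^2|\le C_0\tau|\lambda|^3,\qquad \tau/C_0\le\sigma\le C_0\tau.$$
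*Then, for either choice $\sigma_0=\sigma$ or $\sigma_0=\sigma t/\tau$,*
$$|I[\lambda^mhe^\phi]|\le C\sup|h|\;t^{-(m+1)/2}\mathcal N(\tau),\qquad m=0,1,2, \tag{6.2}$$
$$I[\lambda^me^\phi]=\gamma^{(m)}(t-\tau,\sigma_0)+O\big(t^{-(m+2)/2}\mathcal N(\tau)\big),\qquad m=-1,0,1. \tag{6.3}$$

**Proof.** Put $T=t+\tau$, $X=(t-\tau)^2/T$ and $s=\eta(\tau-t)/T$. Consider the parabola
$$\lambda(\xi)=s-(s+\eta)\xi^2/\rho^2+i\xi,\qquad|\xi|\le\rho.$$
It has the same endpoints as $\Gamma$. Since $s+\eta=2\eta\tau/T$, along it we have
$$(t-\tau)\operatorname{Re}\lambda\le-\eta X+2\eta\tau\xi^2/\rho^2,\qquad \tau(\operatorname{Re}\lambda)^2\le2\eta^2X+8\eta^2\tau\xi^2/\rho^2.$$
For small $\rho$, the hypothesis on $\phi$ gives
$$\operatorname{Re}(\lambda t+\phi)\le(t-\tau)\operatorname{Re}\lambda+C\tau(\operatorname{Re}\lambda)^2-c\tau\xi^2.$$
For small $\eta/\rho^2$, the right side is at most $-c(X+\tau\xi^2)$. Now $X+\tau\ge T/4$ and $|\xi|\le1$. Therefore
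$$\operatorname{Re}(\lambda t+\phi)\le-c(X+T\xi^2),\qquad|\lambda|\le CT^{-1/2}(X+T\xi^2)^{1/2}. \tag{6.4}$$
Deforming $\Gamma$ to the parabola and integrating in $\xi$ proves (6.2).

For (6.3), suppose first that $t/2\le\tau\le2t$, and put $\phi_0=-\tau\lambda+\sigma_0\lambda^2$. Then (6.4) also holds for $\phi_0$. On the parabola,
$$|e^{\lambda t}(e^\phi-e^{\phi_0})|\le C\big(T|\lambda|^3+\sqrt{TX}\,|\lambda|^2\big)e^{-c(X+T\xi^2)}.$$
The function $\lambda^m(e^\phi-e^{\phi_0})$ is analytic, so $I[\lambda^m(e^\phi-e^{\phi_0})]=O(t^{-(m+2)/2}\mathcal N)$.

Adding $\Gamma_\infty$ to the contour in $I[\lambda^me^{\phi_0}]$ costs $O(e^{C\eta t-c\rho^2t})=O(e^{-ct})$. The completed integral is the Fourier integral for $\gamma^{(m)}(t-\tau,\sigma_0)$. This proves (6.3) in the present range.

For all other $\tau$, we have $X\ge T/9$ and $|s|\ge\eta/3$. The parabola stays away from the origin, and passes to its left exactly when $\tau<t$. Thus $I[\lambda^me^\phi]$ equals $O(e^{-cT})$, plus the residue $1$ when $m=-1$ and $\tau<t$. The same is true of $\gamma^{(m)}(t-\tau,\sigma_0)$, because $\sigma_0\le CT$. For large $M$ these errors are $O(t^{-2}\mathcal N)$. ∎

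**6.2. Proof of Theorem 1.2.** Only (1.5) remains. Fix $\rho$ as required in Section 5 and Lemma 6.1, and then $\eta$ as required in Lemma 6.1 and Proposition 4.2.

By Proposition 4.2 it suffices to estimate $I[G_\lambda]-E-S$. We may compute derivatives off the lines $x=0$ and $x=y$. Indeed, $E+S$ is locally Lipschitz in $(x,y)$ for $y<0$, and the derivatives of $G-H$ have no mass on those lines.

**Case I: $t<1$.** Here $S=0$, and $I[G_\lambda]$ is negligible by (3.2). Clearly $E$ and $E_x$ are $O(e^{-\theta(|x|+|y|)})$. So is $E_y$, because the mean value theorem and (6.1) give
$$|\gamma(y+a_k^*t,\beta_k^*t)-\gamma(y-a_k^*t,\beta_k^*t)|\le Ce^{-|y|}.$$

**Case II: $t\ge1$.** In the notation of Section 5,
$$S=\sum_p\omega_pC_p\,\gamma(t-\tau_p,\sigma_p).$$
We first record some comparisons. In each, $M$ is enlarged and $\theta$ decreased on the right.

Separating $|\tau|\le2t$ from $|\tau|>2t$ gives $\mathcal N(\tau)\le e^{-(t-\tau)^2/Mt}+e^{-c(t+|\tau|)}$. On $\Omega_p$ we have $\tau_p\ge c|x-y|$, so
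$$1_{\Omega_p}\mathcal N(\tau_p)\lesssim\mathcal G+\mathcal E. \tag{6.5}$$

Next, $\sigma_p+(t-\tau_p)^2\ge ct$. For direct waves this is immediate, and for scattered waves it follows from $\tau_p\le C\sigma_p$. By (6.1),
$$|\gamma^{(m)}(t-\tau_p,\sigma_p)|\le Ct^{-(m+1)/2}e^{-(t-\tau_p)^2/8\sigma_p},\qquad m=0,1,2. \tag{6.6}$$
The exponential is at most $\mathcal N(\tau_p)$ on $\Omega_p$, and everywhere if $p$ is direct.

Finally, let $k\in\mathrm{In}$, put $\tau_k^0=|y|/a_k^*$, and let $p=k$ or $p=(j,k)$. Then
$$\tau_p-\tau_k^0=O(|x|),\qquad \sigma_p\le C(t+\tau_k^0+|x|).$$
The function $s^2/T$ is Lipschitz on every cone $|s|\le CT$. So changing $s$ and $T$ by $O(|x|)$ changes $e^{-s^2/MT}$ by a factor of at most $e^{C|x|/M}$. Taking $M$ large, we obtain
$$e^{-\theta|x|}\Big(\mathcal N(\tau_k^0)+e^{-(t-\tau_p)^2/8\sigma_p}\Big)\lesssim\mathcal G_0+\mathcal E. \tag{6.7}$$

We now compare (5.1) with $E+S$, term by term.

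*Localized term.* The contribution $I[\mathcal O_{xy}]$ is negligible, as we see by replacing $\Gamma$ with the vertical segment joining its endpoints.

*Waves.* On $\Omega_p$, the phase $\phi_p$ satisfies the hypotheses of Lemma 6.1 with $\tau=\tau_p$. The width $\sigma_p$ equals $\sigma t/\tau$ for direct waves and $\sigma$ for scattered waves. Hence
$$\Delta_p:=I[e^{\phi_p}(C_p+\lambda h_p)]-C_p\gamma(t-\tau_p,\sigma_p)=O\big(t^{-1}\mathcal N(\tau_p)\big).$$
For $\partial=\partial_x$ or $\partial_y$, we have $\partial\phi_p=-\lambda\,\partial\tau_p+O(\lambda^2)$, while $\partial\tau_p$ and $\partial\sigma_p$ are bounded. By Lemma 6.1 and (6.6), the leading terms $-C_p(\partial\tau_p)\gamma'$ cancel, leaving
$$\partial\Delta_p=I[\lambda e^{\phi_p}\partial h_p]+O\big(t^{-3/2}\mathcal N(\tau_p)\big).$$
The first term vanishes for $\partial_x$. For $\partial_y$ it is $O(t^{-1}e^{-\theta|y|}\mathcal N(\tau_p))$. By (6.5), all these errors are allowed in (1.5).

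*Excited terms.* Apply Lemma 6.1 with $\phi=-\mu_ky$, $\tau=\tau_k^0$ and $\sigma_0=\beta_k^*t/a_k^{*2}$. This gives
$$I\big[e^{-\mu_ky}(\lambda^{-1}E_k+\mathcal O_x)\big]-E_k\operatorname{errfn}\frac{y+a_k^*t}{\sqrt{4\beta_k^*t}}=O\big(t^{-1/2}e^{-\theta|x|}\mathcal N(\tau_k^0)\big).$$
The $x$-derivative satisfies the same bound. The $y$-derivative multiplies the integrand by $-\mu_k=\lambda/a_k^*+O(\lambda^2)$. Its leading term $E_k\gamma/a_k^*$ cancels the derivative of the error function, leaving $O(t^{-1}e^{-\theta|x|}\mathcal N(\tau_k^0))$. By (6.7), these errors are allowed.

The second error function in $E$ is $O(e^{-c(t+|y|)})$, together with its derivative. Its contribution is negligible.

*Cutoffs.* It remains to estimate $(\omega_p-1_{\Omega_p})C_p\gamma(t-\tau_p,\sigma_p)$. For a direct wave, the part where $\tau_p<0$ is negligible by (6.6). Elsewhere, the factor $\omega_p-1_{\Omega_p}$ vanishes for outgoing direct waves. For all other waves it is $O(e^{-2|x|})$, together with its $x$-derivative, and independent of $y$.

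By (6.6) and (6.7), the contribution is $O(t^{-1/2}\mathcal G_0+\mathcal E)$ in $R$ and $R_x$, and $O(t^{-1}\mathcal G_0+\mathcal E)$ in $R_y$. This completes the proof. ∎

**6.3. Linearized stability.**

**Corollary 6.2.** *Under the hypotheses of Theorem 1.2, for $1\le p\le\infty$,*
$$\Big\|e^{Lt}U_0-\int E(\cdot,t;y)U_0(y)\,dy\Big\|_{L^p}\le C(1+t)^{-\frac12(1-1/p)}\|U_0\|_{L^1\cap L^p}.$$
*The subtracted term lies in the span of the $W_\nu$.*

**Proof.** The Jacobian $\partial_yz_i=a_i(z_i)/a_i(y)$ is bounded above and below, so $H$ has norm $O(e^{-\theta t})$ on $L^p$. By (1.5) and (6.5)–(6.7),
$$|S+R|\lesssim\mathcal E+(1+t)^{-1/2}(\mathcal G+\mathcal G_0).$$
Take the $L^p$ norm in $x$ and apply Minkowski's inequality. ∎

## Appendix A1. Expansion of the symbol

**Proof of Lemma 1.1.** The eigenvalues $\mu$ of $\mathbb A_\pm(\lambda)$ are the roots of $\det(\lambda+\mu A_\pm-Q_\pm)=0$.

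(i) Imaginary roots are excluded by (H3), together with $\operatorname{Re}\sigma(q_v)<0$ when $\mu=0$. The set of $\lambda$ in question is connected, so the stable dimension is constant on it. Letting $\lambda\to+\infty$ shows that this dimension is the number of positive eigenvalues of $A_\pm$. By (H1), that number is the same at both ends.

(ii) Near $(\lambda,\mu)=0$, the second block row of $(\lambda+\mu A_\pm-Q_\pm)(u,v)^t=0$ gives $v=\mathsf vu$, where
$$\mathsf v=(q_v-\lambda-\mu g_v)^{-1}(\mu g_u-q_u)=v_u^*+q_v^{-1}(\lambda v_u^*+\mu g_u^*)+O(|\lambda|^2+|\mu|^2).$$
The first row becomes $(\lambda+\mu(f_u+f_v\mathsf v))u=0$. By (H2), $f_u+f_v\mathsf v$ has simple analytic eigenvalues $\hat a_k(\lambda,\mu)$ near the $a_k^*$. The determinant is therefore a nonvanishing multiple of $\prod_k(\lambda+\mu\hat a_k)$.

The implicit function theorem gives the analytic roots $\mu_k(\lambda)$. First-order perturbation of $\hat a_k$ shows that on the $k$th branch
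$$\lambda=-a_k^*\mu+\beta_k^*\mu^2+O(\mu^3).$$
Taking $\mu=i\xi$ and using (H3) gives $\beta_k^*>0$. Inverting the series gives the stated expansion.

The same elimination gives analytic right and left null vectors, with values $R_k^*$ and $L_k^*$ at $0$. Since $L_k^*A_\pm R_k^*=a_k^*\ne0$, they can be normalized as claimed. At $\lambda=0$, the root $\mu=0$ has multiplicity exactly $n$. The other $r$ roots are not imaginary, by (H3).

(iii) Along the profile, $f$ is constant and $g'=q$. In the local coordinates $(f,g)$, the linearization of this $r$-dimensional equation at $U_\pm$ is the lower right block of $Q_\pm A_\pm^{-1}$. Its eigenvalues are the fast ones, so the rest points are hyperbolic and the profile converges exponentially. The assertions now follow from $\bar U'=A^{-1}(0,q)^t$ and (H0).

(iv) Let $\mathsf p_i(x)$ be the eigenprojections of $A$. Transport an eigenbasis at $x=0$ by Kato's equation $\mathsf r'=(\sum_i\mathsf p_i'\mathsf p_i)\mathsf r$ [Kat, II.4]. The result is an eigenbasis at every $x$, and $l_ir_i'=0$ because $\mathsf p_i\mathsf p_i'\mathsf p_i=0$. The coefficient is integrable and in $C_b^1$. Hence $\mathsf r^{\pm1}\in C_b^2$, with limits at $\pm\infty$.

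As $\xi\to\infty$, the eigenvalues of $i\xi A_\pm+Q_\pm$ are $i\xi a_j-\sigma(d_j(\pm\infty))+o(1)$, by perturbation of semisimple eigenvalues [Kat, II.2]. So (H3) gives $\operatorname{Re}\sigma(d_j(\pm\infty))>0$. On each of two half-lines, $-d_j$ is thus uniformly dissipative in a suitable norm. A characteristic crosses the interval between them at most once, and in bounded time. The bound on $\zeta_j$ follows. ∎

## Appendix A2. The conjugation lemma

**Proof of Lemma 3.1.** We treat $x\ge0$. Put $\Delta=\mathbb A-\mathbb A_+$ and $\mathcal LX=[\mathbb A_+,X]$. Choose $\theta>0$ smaller than the decay rate of $\Delta$ and such that $\mathcal L(\lambda_0)+\theta$ is hyperbolic.

With $P=I+e^{-\theta x}X$, the required equation $P'=\mathbb AP-P\mathbb A_+$ reads
$$X'-(\mathcal L+\theta)X=\Delta X+e^{\theta x}\Delta.$$
Integrate the stable part forward from $x_0$ and the unstable part backward from $\infty$. This gives a right inverse of the left side on $L^\infty[x_0,\infty)$. It is analytic near $\lambda_0$, with norm bounded independently of $x_0$.

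For large $x_0$, $\Delta$ is small, and a Neumann series yields a bounded analytic solution $X$. Extend $P$ to $[0,x_0]$ by its linear equation, which also gives the bound on $P'$. The matrix solution $Pe^{\mathbb A_+x}$ is invertible for large $x$, hence for all $x\geq0$. ∎

## Appendix A3. Necessity of the two corrections

Consider
$$\partial_tu_1+\partial_xv_1=0,\qquad \partial_tv_1+4\partial_xu_1=\tfrac12u_1^2-v_1,$$
$$\partial_tu_2+\partial_xv_2=0,\qquad \partial_tv_2+25\partial_xu_2=(3+u_1)u_2-v_2.$$
This system has the Lax profile $\bar u_1=-\tanh(x/8)$, $\bar v_1=1/2$, $\bar u_2=\bar v_2=0$. Its linearization splits into two Jin–Xin blocks
$$u_t+v_x=0,\qquad v_t+b^2u_x=\alpha(x)u-v,$$
with $(b,\alpha)=(2,\bar u_1)$ and $(5,3+\bar u_1)$. Since $|\alpha|<b$ uniformly, (H0)–(H4) hold, with $\ell=1$.

By [MZ.1, Section 1.2], ($\mathcal D$) is equivalent to three conditions: transversality of the connection, the basis condition in Theorem 1.2(i), and the absence of nonzero eigenvalues with $\operatorname{Re}\lambda\ge0$. The first holds because $U_-$ is a repeller of the profile equation. The second holds because $r_j^*=(0,1)^t$ and $u_+-u_-=(-2,0)^t$ are independent.

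For the third, put $w_\pm=u\pm v/b$ and $k_\pm=(b\mp\alpha)/2b>0$. An eigenfunction decays exponentially and satisfies
$$(\lambda+k_\pm)w_\pm\pm bw_\pm'=k_\mp w_\mp.$$
Multiply by $\bar w_\pm/|w_\pm|$, take real parts, add and integrate. We get $\operatorname{Re}\lambda\le0$, with equality only if $w_+$ and $w_-$ have a common argument $\vartheta$ wherever both are nonzero. In that case $\operatorname{Im}\lambda\pm b\vartheta'=0$, so $\lambda=0$. Thus Theorem 1.2 applies.

Now let $(G_{ab})$ be the Green's function of the second block. There $E=0$, and a wave arriving with speed $4$ is transmitted with speed $2$. For $x>0$, up to terms carrying a factor $e^{-2x}$,
$$S=\begin{pmatrix}\gamma/2&0\\ \gamma&0\end{pmatrix},\qquad\gamma=\gamma(t-x/2+y/4,\ \sigma_p).$$
The forward equation gives $\partial_tG_{1b}=-\partial_xG_{2b}$. Combining it with the backward equation $G_t=G_yA+GQ(y)$, we obtain
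$$G_{12}=\partial_yG_{11}+\partial_xG_{22},\qquad-\partial_xG_{21}=25\,\partial_yG_{12}+\alpha(y)G_{12}. \tag{A.1}$$
In both regions below, $t$ is large, $H=0$ and $|\gamma'|\asymp t^{-1}$.

(a) Take $\sqrt t\le x\le2\sqrt t$ and $-4t-1\le y<-4t$. By (1.5) and (A.1),
$$R_{12}=G_{12}=\gamma'/8+O(t^{-3/2}).$$
With the cutoff of Remark 1.3(a), the bound would be $R=O(e^{-\theta\sqrt t})$, which is false. The cutoff also fails in the bounds on $R_x$ and $R_y$. Integrating these from $x=+\infty$ or $y=-\infty$ would give the same false estimate.

(b) Take $\sqrt t\le x-2t\le2\sqrt t$ and $-2\le y\le-1$. Without the term of Remark 1.3(b), we would have $R_y=O(t^{-3/2})$. Then (A.1) would give
$$\gamma'/2=\alpha(y)\gamma'/8+O(t^{-3/2}).$$
This is impossible, since $\alpha(y)<4$. ∎

## References

[B] J. Bärlin, *Nonlocalized damping estimates for hyperbolic systems of balance laws in one space dimension*, arXiv:2604.27877.

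[Co] L. Coeuret, *Linear stability of discrete shock profiles for systems of conservation laws*, arXiv:2311.02507.

[FR] G. Faye and L. M. Rodrigues, *Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws*, arXiv:2207.12686.

[GZ] R. Gardner and K. Zumbrun, *The gap lemma and geometric criteria for instability of viscous shock profiles*, Comm. Pure Appl. Math. 51 (1998), 797–855.

[KS] T. Kapitula and B. Sandstede, *Stability of bright solitary-wave solutions to perturbed nonlinear Schrödinger equations*, Phys. D 124 (1998), 58–103.

[Kat] T. Kato, *Perturbation theory for linear operators*, Springer.

[Km] I. Kmit, *Smoothing effect and Fredholm property for first-order hyperbolic PDEs*, arXiv:1202.6282.

[LY] T.-P. Liu and S.-H. Yu, *The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation*, Comm. Pure Appl. Math. 57 (2004), 1543–1608.

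[MZ.1] C. Mascia and K. Zumbrun, *Pointwise Green's function bounds and stability of relaxation shocks*, Indiana Univ. Math. J. 51 (2002), 773–904; arXiv:math/0107107.

[MéZ] G. Métivier and K. Zumbrun, *Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems*, Mem. Amer. Math. Soc. 175 (2005), no. 826.

[NRL] A. F. Neves, H. S. Ribeiro and O. Lopes, *On the spectrum of evolution operators generated by hyperbolic systems*, J. Funct. Anal. 67 (1986), 320–344.

[Ze] Y. Zeng, *Gas dynamics in thermal nonequilibrium and general hyperbolic systems with relaxation*, Arch. Ration. Mech. Anal. 150 (1999), 225–279.

[ZH] K. Zumbrun and P. Howard, *Pointwise semigroup methods and stability of viscous shock waves*, Indiana Univ. Math. J. 47 (1998), 741–871.
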